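# Circulations on circles: a short proof of the vortex-line asymptotics for the pinned Ginzburg–Landau energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dos Santos computed the minimal three-dimensional Ginzburg–Landau energy with a discontinuous pinning term and $H^{1/2}$ boundary data, and showed that it concentrates on a weighted minimal connection. We give a short, self-contained proof. The sharp lower bound follows from Plancherel's theorem and the inequality $n\le n^2$ for winding numbers. No vortex balls, structure functions or approximation of the boundary data are needed.

## 1. Introduction

### The theorem

Let $\omega\Subset\Omega\subset\mathbb R^3$ be smooth bounded domains, with $\Omega$ convex and $\omega$ strictly convex. We place the origin in $\omega$. Fix $b\in(0,1)$, and let $a=b$ in $\omega$ and $a=1$ elsewhere. Put $\lambda=|\log\varepsilon|$ and
$$E_\varepsilon(u)=\int_\Omega \frac12|\nabla u|^2+\frac{(a^2-|u|^2)^2}{4\varepsilon^2}.$$
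For $g\in H^{1/2}(\partial\Omega;S^1)$, let $H^1_g$ be the set of maps in $H^1(\Omega;\mathbb C)$ with trace $g$. Let $U_\varepsilon$ minimize $E_\varepsilon$ in $H^1_1$, and set
$$e_\varepsilon(v)=\frac{U_\varepsilon^2}{2}|\nabla v|^2+\frac{U_\varepsilon^4}{4\varepsilon^2}(1-|v|^2)^2,\qquad F_\varepsilon(v)=\int_\Omega e_\varepsilon(v).$$

For $u=u_1+iu_2$ write
$$ju=u_1\nabla u_2-u_2\nabla u_1,\qquad Ju=\nabla u_1\times\nabla u_2=\tfrac12\operatorname{curl}ju.$$
The singularities of $g$ are encoded by
$$T_g(\xi)=2\int_\Omega Ju\cdot\nabla\xi\qquad(u\in H^1_g,\ \xi\text{ Lipschitz}).$$
The integrand is a Jacobian determinant, so the integral depends only on $g$ and $\xi|_{\partial\Omega}$.

For a weight $w$, let $d_w(x,y)$ be the infimum of $\int_\gamma w\,ds$ over Lipschitz curves from $x$ to $y$, and put
$$L_w=\frac1{2\pi}\sup\{T_g(\xi):\ \xi\text{ is 1-Lipschitz for }d_w\}.$$
By McShane's extension formula, it does not matter whether $\xi$ is defined on $\partial\Omega$ or on $\mathbb R^3$. Write $d=d_{a^2}$ and $L=L_{a^2}$.

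We say that $g$ has *finitely many singularities* if, for distinct points $p_i,n_i$,
$$T_g=2\pi\sum_{i=1}^k(\delta_{p_i}-\delta_{n_i}).$$
This covers the class $\mathcal H$ of [DS]. Its members are smooth outside a finite set $Z$ of points of degree $\pm1$ and satisfy $|\nabla g|\le C/\operatorname{dist}(\cdot,Z)$. For them the formula is Stokes' theorem [BBM, Lemma 2].

A *geodesic link* is a family of curves $\gamma_i$ joining $p_i$ to $n_{\sigma(i)}$ that minimizes $\sum_i\int_{\gamma_i}a^2ds$ among all such families and all permutations $\sigma$.

**Theorem A** (Dos Santos [DS, Theorems 1–3]). *Let $g\in H^{1/2}(\partial\Omega;S^1)$, and let $v_\varepsilon$ minimize $F_\varepsilon$ in $H^1_g$.*

*(a) As $\varepsilon\to0$, we have $E_\varepsilon(U_\varepsilon)\asymp1/\varepsilon$ and*
$$\min_{H^1_g}E_\varepsilon-E_\varepsilon(U_\varepsilon)=F_\varepsilon(v_\varepsilon)=\pi L\lambda+o(\lambda).$$

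*(b) Suppose that $g$ has finitely many singularities and a unique geodesic link, with union $\Gamma$. Then for all $\psi\in C(\overline\Omega)$,*
$$\frac1\lambda\int_\Omega\psi\, e_\varepsilon(v_\varepsilon)\longrightarrow\pi\int_\Gamma\psi\, a^2ds.$$

If $\psi$ is only bounded and continuous in $\Omega$, the last integral makes sense when $\Gamma\cap\partial\Omega$ has zero length. In that case (b) extends to $\psi$ by the portmanteau theorem.

### Previous proofs

For $a\equiv1$, the asymptotics are due to Lin and Rivière [LR] for special data. Sandier [S2] gave a simpler proof, and Bourgain, Brezis and Mironescu [BBM] treated all $H^{1/2}$ data. The splitting of $E_\varepsilon$ is due to Lassoued and Mironescu [LM].

The proof in [DS] adapts [S2] and [BBM]. It constructs Morse "structure functions" whose level surfaces have bounded curvature, and quotes Sandier's vortex lower bound on such surfaces. It builds further structure functions from pseudometrics to prove (b). It reaches general $g$ through the density theorem and product estimates of [BBM].

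Another route is to quote the Jacobian estimate of Jerrard and Soner [JS], or the Γ-convergence theorems of [ABO] and [CO]. These results contain the main difficulty. They rest on the ball construction of Jerrard [J] and Sandier [S1], combined with slicing or grids. Recent work on the pinned magnetic model likewise relies on a vortex construction; see [DRY]. I know of no earlier proof of Theorem A that avoids such machinery.

### What is new

The contribution is the proof, which has three parts.

1. **The lower bound** (§3) is proved from scratch, directly in three dimensions and for all $H^{1/2}$ data. It never locates a vortex. To my knowledge, this proof of the sharp Jacobian estimate is new even for $a\equiv1$.
2. **The upper bound** (§4) is a single construction that works for every $g$.
3. **Concentration** (§5) follows by differentiating the lower bound with respect to the weight.

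Several ingredients are borrowed. Lemma 3 is a form of the decomposition of Coulomb kernels over balls, due to Fefferman and de la Llave [FL]. Averages of linking numbers over circles appear in the work of O'Hara and Solanes on knot energies [OS]. Projecting from a generic point is the device of Hardt, Kinderlehrer and Lin [HKL]. Differentiating a minimum is Danskin's argument [D].

Besides textbook analysis, the proof of Theorem A uses only linear programming duality for the assignment problem [BCL, Lemma 4.2]. It says that in any metric space,
$$\min_\sigma\sum_i\operatorname{dist}(p_i,n_{\sigma(i)})=\max_{\xi\ 1\text{-Lipschitz}}\ \sum_i\big(\xi(p_i)-\xi(n_i)\big).\tag{1}$$

Section 6, which is not needed for Theorem A, proves a stronger form of the remaining result of [DS], on concentric balls.

## 2. Two standard lemmas

**Lemma 1.** *The minimizer $U_\varepsilon$ is unique, $b\le U_\varepsilon\le1$, and $E_\varepsilon(U_\varepsilon)\asymp1/\varepsilon$. For $v\in H^1_g$ we have $E_\varepsilon(U_\varepsilon v)=E_\varepsilon(U_\varepsilon)+F_\varepsilon(v)$. Moreover,*
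$$|U_\varepsilon(x)-a(x)|\le \frac{3\varepsilon^2}{b^2\operatorname{dist}(x,\partial\omega)^2}.\tag{2}$$

*Proof.* Replacing $u$ by $\min(1,\max(b,|u|))$ does not increase $E_\varepsilon$, so some minimizer $U$ takes values in $[b,1]$. It solves $\varepsilon^2\Delta U=U(U^2-a^2)$, hence lies in $C^1(\overline\Omega)$. Expanding $E_\varepsilon(Uv)$ and testing the equation with $U(|v|^2-1)$ gives the splitting. With $g=1$, the splitting gives uniqueness.

Let $r=\operatorname{dist}(x_0,\partial\omega)>0$. In $B(x_0,r)\cap\Omega$, the function $z=U-a$ solves $\varepsilon^2\Delta z=cz$, where $c=U(U+a)\ge2b^2$. The function $h=(|x-x_0|^2+3\varepsilon^2/b^2)/r^2$ satisfies $\varepsilon^2\Delta h\le ch$, and $|z|\le h$ on the boundary. The maximum principle gives (2).

Interpolating from $b$ to $1$ in a layer of width $\varepsilon$ gives $E_\varepsilon(U)\le C/\varepsilon$. Conversely, consider a normal segment of length $2\varepsilon$ centred on $\partial\omega$. Either $U$ oscillates on it by at least $(1-b)/4$, or $|U-a|\ge(1-b)/4$ on one half of it. In both cases the energy on the segment is at least a constant times $1/\varepsilon$. Integrate over $\partial\omega$. ∎

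The function $a$ is upper semicontinuous. Let $a_*$ be its lower semicontinuous version, equal to $b$ on $\overline\omega$. Recall that $\int_\gamma w\,ds$ is lower semicontinuous under uniform convergence of curves whenever $w\ge0$ is lower semicontinuous.

**Lemma 2.** *Among curves with given endpoints, $\int_\gamma a^2ds$ and $\int_\gamma a_*^2ds$ have the same minimum and the same minimizers. These are polygonal, have their interior vertices in $\overline\omega$, and meet $\partial\omega$ in a finite set.*

*Proof.* A minimizer for $a_*^2$ exists by the Arzelà–Ascoli theorem. If it misses $\overline\omega$, it is a segment. Otherwise it is straight before its first point in $\overline\omega$ and after its last one. It is also straight between them, since $\overline\omega$ is convex. By strict convexity it meets $\partial\omega$ in a finite set, so its two weighted lengths agree. Since $a_*\le a$, the lemma follows. ∎

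## 3. The lower bound

Fix a unit vector $\nu$. Let $D(x,t)$ be the flat disc with centre $x$, radius $t$ and normal $\nu$. For a vector field $Y$, define the normalized circulation
$$Q_tY(x)=\frac1{2\pi}\int_{\partial D(x,t)}Y\cdot\tau\,ds,$$
where $\tau$ is the positively oriented unit tangent.

The integral of $Q_t(jv)$ measures the Jacobian of $v$, while the integral of its square is controlled by the energy. The two can be compared because $Q_t(jv)$ is nearly an integer.

**Lemma 3.** *For $Y\in L^2(\mathbb R^3;\mathbb R^3)$,*
$$\int_0^\infty\|Q_tY\|_2^2\,\frac{dt}{t^3}\le\frac12\|Y\|_2^2 .$$

*Proof.* Let $\mathsf J_0,\mathsf J_1$ be the Bessel functions. Since
$$\frac1{2\pi}\int_0^{2\pi}e^{ir\cos\vartheta}(-\sin\vartheta,\cos\vartheta)\,d\vartheta=(0,i\mathsf J_1(r)),$$
we have $|\widehat{Q_tY}(k)|\le t\,|\mathsf J_1(t|\nu\times k|)|\,|\widehat Y(k)|$. The identity $(\mathsf J_0^2+\mathsf J_1^2)'=-2\mathsf J_1^2/r$ gives $\int_0^\infty \mathsf J_1(r)^2\,dr/r=1/2$. Apply Plancherel's theorem and integrate first in $t$. ∎

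**Lemma 4.** *Let $u$ be an $H^1$ map from a circle to the closed unit disc. Put*
$$n=\frac1{2\pi}\oint (u_1u_2'-u_2u_1'),\qquad q=\oint(1-|u|^2)|u'|.$$
*Then the real number $n$ satisfies $n\le n^2+2q$.*

*Proof.* Every real $n$ satisfies $n-n^2\le\min\{1/4,\operatorname{dist}(n,\mathbb Z)\}$. There are three cases.

- If $|u|\ge1/2$ everywhere, the winding number formula gives $2\pi|n-\deg u|\le\oint(|u|^{-2}-1)|u||u'|\le2q$.
- If $|u|\le3/4$ everywhere, then $|u|\le2(1-|u|^2)$, so $2\pi|n|\le2q$.
- Otherwise $|u|$ crosses $[1/2,3/4]$ twice, so $q\ge2\cdot\frac14\cdot\frac7{16}>\frac18$. ∎

**Proposition 5.** *Let $v_\varepsilon\in H^1_g$ satisfy $|v_\varepsilon|\le1$ and $F_\varepsilon(v_\varepsilon)\le C\lambda$. Then for every $\xi\in C^\infty(\mathbb R^3)$,*
$$T_g(\xi)\le\liminf_{\varepsilon\to0}\frac1\lambda\int_\Omega|\nabla\xi|\,|\nabla v_\varepsilon|^2 .$$

*Proof.* Write $v=v_\varepsilon$. We first show that, for every unit vector $\nu$ and every bounded Lipschitz $\varphi\ge0$,
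$$\int_\Omega\varphi\,Jv\cdot\nu\le\frac1{2\lambda}\int_\Omega\varphi|\nabla v|^2+o(1).\tag{3}$$

Extend $v$ outside $\Omega$ by one fixed $H^1$ map with trace $g$ and modulus at most $1$. Put
$$\Omega_t=\{x:\operatorname{dist}(x,\Omega)<t\},\qquad \delta(t)=\int_{\Omega_{2t}\setminus\Omega}|\nabla v|^2,\qquad n_t=Q_t(jv).$$
Then $\delta(t)$ is independent of $\varepsilon$ and tends to $0$ with $t$. Since $U_\varepsilon\ge b$, we have $\|\nabla v\|_2^2\le C\lambda$ and $\|1-|v|^2\|^2_{L^2(\Omega)}\le C\varepsilon^2\lambda$. We make three estimates for small $t$.

*Stokes' theorem.* Let $M_th(x)$ be the mean of $h$ over $D(x,t)$. Then $n_t=t^2M_t(Jv\cdot\nu)$ almost everywhere. This is Stokes' theorem for smooth maps, and it extends to $H^1$ by density.

The operator $M_t$ is symmetric. The function $M_t(\varphi1_{\Omega_t})$ is bounded, equals $\varphi+O(t)$ in $\Omega$, and vanishes outside $\Omega_{2t}$. Hence
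$$\int_\Omega\varphi\,Jv\cdot\nu\le\frac1{t^2}\int_{\Omega_t}\varphi\,n_t+Ct\lambda+C\delta(t).\tag{4}$$

*Integrality.* For almost every $x$, Lemma 4 applies to $v$ on $\partial D(x,t)$. By Fubini's theorem,
$$\frac1{t^2}\int_{\Omega_t}\varphi\,(n_t-n_t^2)\le\frac Ct\int_{\Omega_{2t}}(1-|v|^2)|\nabla v|\le\frac{C\varepsilon\lambda}t+C\delta(t).\tag{5}$$
The last step is the Cauchy–Schwarz inequality, applied separately in $\Omega$ and in the shell $\Omega_{2t}\setminus\Omega$. In the shell we use Poincaré's inequality $\|1-|v|^2\|_2\le Ct\|\nabla v\|_2$, which holds because $|v|=1$ on $\partial\Omega$.

*Moving the weight inside.* On a disc of radius $t$, the function $\sqrt\varphi$ oscillates by at most $C\sqrt t$. Also $|jv|\le|\nabla v|$. Minkowski's inequality therefore gives
$$\|\sqrt\varphi\,n_t-Q_t(\sqrt\varphi\,jv)\|_2\le Ct^{3/2}\sqrt\lambda,\qquad \|Q_t(\sqrt\varphi\,jv)\|_2\le Ct\sqrt\lambda.$$
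Thus
$$\frac1{t^2}\int_{\mathbb R^3}\varphi\,n_t^2\le\frac1{t^2}\|Q_t(\sqrt\varphi\,jv)\|_2^2+C\sqrt t\,\lambda.\tag{6}$$

All the errors in (4)–(6) tend to zero uniformly for $t\in I=[\varepsilon\lambda^3,\lambda^{-3}]$. Hence, uniformly on $I$,
$$\int_\Omega\varphi\,Jv\cdot\nu\le t^{-2}\|Q_t(\sqrt\varphi\,jv)\|_2^2+o(1).$$
Average this over $I$ with respect to $dt/t$, whose total mass is $\lambda-6\log\lambda$. Lemma 3 gives (3), since the Dirichlet energy outside $\Omega$ is fixed.

Now fix $\eta>0$. A fine finite partition of unity gives $\nabla\xi=\sum_i\chi_i\nabla\xi(x_i)+R$ near $\overline\Omega$, with $R$ smooth and uniformly small. Write $R=\sum_{l=1}^3(R_l^+e_l+R_l^-(-e_l))$ in the standard basis. We obtain finitely many unit vectors $\nu_m$ and bounded Lipschitz functions $\varphi_m\ge0$ such that, on $\Omega$,
$$\nabla\xi=\sum_m\varphi_m\nu_m,\qquad\sum_m\varphi_m\le|\nabla\xi|+\eta.$$
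Sum (3) over $m$. Let $\varepsilon\to0$ and then $\eta\to0$. ∎

## 4. The upper bound

**Proposition 6.** *For every $g\in H^{1/2}(\partial\Omega;S^1)$, we have $\min_{H^1_g}F_\varepsilon\le\pi L\lambda+o(\lambda)$.*

*Proof.* Fix $\eta>0$. In this proof, $C$ is independent of $\eta$ and $\varepsilon$, while the constants in $O(\cdot)$ may depend on $\eta$.

**Step 1: a thin collar.** Let $G_0$ be the harmonic extension of $g$. Choose $\Omega'=\theta\Omega$ with $\theta<1$ so close to $1$ that $\overline\omega\subset\Omega'$ and the collar $A=\Omega\setminus\overline{\Omega'}$ satisfies $\int_A(1+|\nabla G_0|^2)\le\eta$. Put $\Sigma=\partial\Omega'$.

The image of the measure $(1+|\nabla G_0|^2)1_A\,dx$ under $G_0$ has mass at most $\eta$. Its density with respect to area exists almost everywhere and has integral at most $\eta$. By Sard's theorem, we can therefore choose a regular value $y$ of $G_0|_\Sigma$, with $|y|<1/4$, at which this density is at most $C\eta$.

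Let $G=G_0-y\chi(G_0)$, where $\chi:\mathbb C\to[0,1]$ is smooth, equals $1$ for $|z|\le1/2$, and vanishes for $|z|\ge1$. Then $G\in H^1_g$, and $G=G_0-y$ wherever $|G|<1/4$. So
$$\int_{A\cap\{|G|<r\}}(1+|\nabla G|^2)\le C\eta r^2\quad\text{for all small }r.\tag{7}$$
Set $G_\varepsilon=G/\max(|G|,\varepsilon)\in H^1_g$. Then
$$|\nabla G_\varepsilon|\le\frac{|\nabla G|}{\max(|G|,\varepsilon)},\qquad JG_\varepsilon=\varepsilon^{-2}1_{\{|G|<\varepsilon\}}JG.$$
Applying (7) with $r=\varepsilon,2\varepsilon,4\varepsilon,\dots$ gives
$$\int_Ae_\varepsilon(G_\varepsilon)\le C\eta\lambda+O(1),\qquad\int_A|JG_\varepsilon|\le C\eta.\tag{8}$$

**Step 2: pairing the zeros on $\Sigma$.** The zeros of $G|_\Sigma$ are nondegenerate, so they form a finite set $Z$. Call them $p_i$ or $n_i$ according as $JG\cdot N$ is positive or negative, where $N$ is the outer normal.

The field $h(G)JG$ is divergence free for every smooth $h$. Approximating an indicator function by such $h$, and then changing variables near each zero, we get
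$$\int_{\Omega'}JG_\varepsilon\cdot\nabla\xi=\frac1{\varepsilon^2}\int_{\Sigma\cap\{|G|<\varepsilon\}}\xi\,JG\cdot N\ \longrightarrow\ \pi\sum\xi(p_i)-\pi\sum\xi(n_i)$$
for Lipschitz $\xi$. Taking $\xi=1$ shows that there are as many $p_i$ as $n_i$.

Compute $T_g$ using $G_\varepsilon$. By (8), every $\xi$ that is 1-Lipschitz for $d$ satisfies $\sum(\xi(p_i)-\xi(n_i))\le L+C\eta$. By (1), after relabelling,
$$\sum_i d(p_i,n_i)\le L+C\eta.$$

Join $n_i$ to $p_i$ by a geodesic from Lemma 2, adding a middle vertex if it is a segment. Move the interior vertices slightly, to generic positions in $\Omega'$. Since $a$ is upper semicontinuous, this increases the weighted length arbitrarily little. Close up each path by a generic polygonal path outside $\overline{\Omega'}$.

We obtain a union $P$ of oriented closed polygons with
$$P\cap\Sigma=Z,\qquad\int_{P\cap\overline{\Omega'}}a^2ds\le L+C\eta.\tag{9}$$
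Its edges are transversal to $\Sigma$, and any two edges share at most one point. Write $r_S=\operatorname{dist}(\cdot,S)$ for an edge $S$, and $r_P=\min_Sr_S$. If $Z$ is empty, take $r_P=1$ and $V=1$ below.

**Step 3: filling in $\Omega'$.** Consider the Biot–Savart field
$$B=\sum_SB_S,\qquad B_S(x)=\frac12\int_S\frac{\tau\times(x-z)}{|x-z|^3}\,ds(z).$$
By Ampère's law, its circulation along a loop in $\mathbb R^3\setminus P$ is $2\pi$ times the linking number with $P$. Hence $V=\exp(i\int B)$ is a smooth map from $\mathbb R^3\setminus P$ to $S^1$, with $|\nabla V|=|B|$.

We have $|B_S|\le1/r_S$. Indeed, let $\rho$ be the distance from $x$ to the line containing $S$. Then $|B_S(x)|$ is the integral of $\frac12\rho(\rho^2+s^2)^{-3/2}$ over an interval. If the interval contains $0$, the integral is at most $1/\rho=1/r_S$. If it is at distance $s_0>0$ from $0$, the integral is at most $(r_S-s_0)/(2\rho r_S)\le1/(2r_S)$.

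On $\Sigma$, both $|G|$ and $r_P$ are comparable to $\operatorname{dist}(\cdot,Z)$. The maps $G/|G|$ and $V$ have the same degree around each point of $Z$. Since $\Sigma$ is a topological sphere,
$$G/|G|=Ve^{i\phi}\ \text{ on }\Sigma\setminus Z,\qquad|\nabla\phi|=O(1/\operatorname{dist}(\cdot,Z)),$$
for a real function $\phi$. Thus $\phi\in W^{1,p}(\Sigma)$ for all $p<2$. By the Sobolev and trace theorems, it has a real extension $\Phi\in W^{1,5/2}(\Omega')\subset H^1(\Omega')$.

Choose $K\ge1$ with $r_P/K\le|G|\le Kr_P$ on $\Sigma$. The Lipschitz function $m=\min\{Kr_P,\max\{|G|,r_P/K\}\}$ equals $|G|$ on $\Sigma$. Define
$$w_\varepsilon=\min(1,m/\varepsilon)\,Ve^{i\Phi}\ \text{ in }\Omega',\qquad w_\varepsilon=G_\varepsilon\ \text{ in }A.$$
The factor $\min(1,m/\varepsilon)V$ is Lipschitz with constant $O(1/\varepsilon)$, and the two traces on $\Sigma$ agree. So $w_\varepsilon\in H^1_g$.

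**Step 4: the energy.** The tube $\Omega'\cap\{r_P\le K\varepsilon\}$ has volume $O(\varepsilon^2)$, so it carries energy $O(1)$. In the rest of $\Omega'$ we have $|w_\varepsilon|=1$ and $|\nabla w_\varepsilon|\le\sum_S1/r_S+|\nabla\Phi|$.

For $S\ne S'$, the product $1/(r_Sr_{S'})$ is integrable on $\Omega'$. This is clear for disjoint edges. If they meet at $q$, then $r_S+r_{S'}\ge c|x-q|$. The product is then at most $(c|x-q|)^{-1}(r_S^{-1}+r_{S'}^{-1})$, whose factors lie in $L^{5/2}$ and $L^{5/3}$. Therefore
$$\int_{\Omega'}e_\varepsilon(w_\varepsilon)\le\frac12\sum_S\int_{\Omega'\cap\{r_S>\varepsilon\}}\frac{U_\varepsilon^2}{r_S^2}+O(\sqrt\lambda).$$

Cylindrical coordinates show that the measures $\lambda^{-1}r_S^{-2}1_{\{r_S>\varepsilon\}}dx$ converge locally weakly to $2\pi\,ds|_S$. Also $U_\varepsilon\le1$, and $U_\varepsilon\to b$ locally uniformly in $\omega$ by (2). Hence
$$\limsup_{\varepsilon\to0}\frac1\lambda\int_{\Omega'}e_\varepsilon(w_\varepsilon)\le\pi\int_{P\cap\overline{\Omega'}}a^2ds.$$
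Combine this with (8) and (9), and let $\eta\to0$. ∎

## 5. Proof of Theorem A

Truncation shows that $|v_\varepsilon|\le1$. By Proposition 6, the measures $\lambda^{-1}e_\varepsilon(v_\varepsilon)\,dx$ are bounded. Let $\mu$ be any subsequential weak limit on $\overline\Omega$, so that $\mu(\overline\Omega)\le\pi L$. We claim that
$$\int f\,d\mu\ge\pi L_{fa^2}\quad\text{for every bounded continuous }f\ge1\text{ on }\mathbb R^3.\tag{10}$$

Let $\xi$ be 1-Lipschitz for $d_{fa^2}$, so that $|\nabla\xi|\le fa^2$ almost everywhere. For $\theta<1$, convexity gives $a(\theta x)=b$ on a neighbourhood of $\overline\omega$. Let $\xi_\theta$ be a mollification of $x\mapsto\xi(\theta x)$ at a sufficiently small scale, tending to $0$ as $\theta\to1$.

Given $\eta>0$, for $\theta$ close to $1$ we have $|\nabla\xi_\theta|\le(1+\eta)f$ in $\Omega$, and $|\nabla\xi_\theta|\le(1+\eta)fb^2$ on a neighbourhood of $\overline\omega$. By (2) and $U_\varepsilon\ge b$, it follows that $|\nabla\xi_\theta|\le(1+2\eta)fU_\varepsilon^2$ in $\Omega$ for small $\varepsilon$. Proposition 5 gives
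$$T_g(\xi_\theta)\le2(1+2\eta)\int f\,d\mu.$$
As $\theta\to1$, we have $\nabla\xi_\theta\to\nabla\xi$ weakly-* in $L^\infty(\Omega)$, so $T_g(\xi_\theta)\to T_g(\xi)$. This proves (10).

**Part (a).** Taking $f=1$ gives $\mu(\overline\Omega)=\pi L$ for every limit $\mu$. Together with Lemma 1, this is (a).

**Part (b).** Let $0\le\psi\in C_c(\mathbb R^3)$ and $h>0$. Apply (1) and (10) with $f=1+h\psi$. We get curves $\gamma_i^h$, joining the $p_i$ to a permutation of the $n_i$, such that
$$\sum_i\int_{\gamma_i^h}(1+h\psi)a^2ds\le L+\frac h\pi\int\psi\,d\mu+h^2.$$
By (1) again, $\sum_i\int_{\gamma^h_i}a^2ds\ge L$. Hence
$$\sum_i\int_{\gamma_i^h}a^2ds\le L+O(h),\qquad\sum_i\int_{\gamma_i^h}\psi a^2ds\le\frac1\pi\int\psi\,d\mu+h.$$

Parametrize the curves with constant speed. Along a sequence $h\to0$, the permutation is constant and the curves converge uniformly. Replace $a$ by $a_*\le a$ in both inequalities and use lower semicontinuity. By Lemma 2, the first inequality shows that the limit is a geodesic link, hence the unique one. The second then gives
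$$\pi\int_\Gamma\psi a^2ds\le\int\psi\,d\mu.$$
Thus $\mu\ge\pi a^2ds|_\Gamma$.

The curves of the link are disjoint, since exchanging tails at a common point would give a second link. So $\pi a^2ds|_\Gamma$ has mass $\pi L$, as does $\mu$. The two measures are therefore equal. Since $\mu$ was an arbitrary limit, (b) follows. ∎

## 6. Complement: concentric balls

Write $x'=(x_1,x_2)$. The following result contains [DS, Theorem 4]. That theorem bounds the energy at distance at least $\eta$ from the axis by a constant $C_\eta$. We obtain $C_\eta=C/\eta^2$.

**Theorem B.** *Let $\Omega=B(0,1)$ and $\omega=B(0,r_0)$, and let $g\in\mathcal H$ have exactly the singularities $\pm e_3$. Then*
$$F_\varepsilon(v_\varepsilon)=\pi L\lambda+O(1),\qquad\int_\Omega|x'|^2e_\varepsilon(v_\varepsilon)=O(1).$$

Here, and only here, we quote the classical planar bound [BBH, Chapter V]. If $u$ is an $H^1$ map on the unit disc with $u(z)=z$ on the boundary, then for all $\varepsilon>0$,
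$$\int\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2}\ge\pi\log\frac1\varepsilon-C.\tag{11}$$

*Proof.* Since $a(x)\ge a(x_3e_3)$, we have $L=d(e_3,-e_3)=\int_{-1}^1a^2(ze_3)\,dz$. After conjugating $g$ if necessary, write $g=e^{i\phi}(x_1+ix_2)/|x'|$, where $|\nabla\phi|\le C/|x'|$. As in §4, extend $\phi$ to $\Phi\in W^{1,5/2}(\Omega)$.

*Upper bound.* Take
$$w=\frac{x_1+ix_2}{\max(|x'|,r)}\,e^{i\Phi},\qquad r=\min\{\varepsilon,\tfrac12|x-e_3|,\tfrac12|x+e_3|\}.$$
This map has trace $g$. Since $|\nabla w|\le C/r+|\nabla\Phi|$, its energy in $\{|x'|<\varepsilon\}$ is $O(1)$. Elsewhere $|w|=1$, and $|\nabla w|^2$ is at most $|x'|^{-2}$ plus a fixed integrable function. By (2) and $U_\varepsilon\le1$, on each vertical chord $\int U_\varepsilon^2dx_3\le L+2|x'|+C\varepsilon$. Integrating in $x'$ gives $F_\varepsilon(w)\le\pi L\lambda+C$.

*Lower bound.* Define $\zeta:\Omega\to(-1,1)$ by $\zeta(1+|x|^2)=x_3(1+\zeta^2)$. Implicit differentiation gives
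$$\frac1{|\nabla\zeta|}=1+\frac{|x-\zeta e_3|^2}{1-\zeta^2}\ge1+|x'|^2.$$
The level set $\Sigma_z=\{\zeta=z\}$ is a spherical cap, or a disc if $z=0$. Its boundary is a circle of latitude of radius $R_z=(1-z^2)/(1+z^2)$. On $\Sigma_z$ we have $|x|\ge|z|$. So, by (2) and $U_\varepsilon\ge b$, the function $\beta(z)=\inf_{\Sigma_z}U_\varepsilon^2$ satisfies $\int_{-1}^1\beta\ge L-C\varepsilon$.

Stereographic projection maps $\Sigma_z$ onto the flat disc with the same boundary. It is conformal and contracts area, so it does not increase the unweighted energy. On the boundary circle the angular derivative of $\phi$ is bounded, so $\phi$ can be interpolated to a constant in $R_z<|x'|<2R_z$ at bounded cost. After rescaling, (11) gives, for almost every $z$,
$$\int_{\Sigma_z}e_\varepsilon(v_\varepsilon)\ge\beta(z)\Big(\pi\log\frac{bR_z}\varepsilon-C\Big).$$
Since $\log R_z$ is integrable, the coarea formula yields
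$$\pi L\lambda-C\le\int_\Omega|\nabla\zeta|\,e_\varepsilon(v_\varepsilon)\le\int_\Omega\frac{e_\varepsilon(v_\varepsilon)}{1+|x'|^2}\le F_\varepsilon(v_\varepsilon)\le\pi L\lambda+C.$$
Both assertions follow. ∎

## References

- [ABO] G. Alberti, S. Baldo, G. Orlandi, *Variational convergence for functionals of Ginzburg–Landau type*, Indiana Univ. Math. J. 54 (2005).
- [BBH] F. Bethuel, H. Brezis, F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser, 1994.
- [BBM] J. Bourgain, H. Brezis, P. Mironescu, *$H^{1/2}$ maps with values into the circle: minimal connections, lifting, and the Ginzburg–Landau equation*, Publ. Math. IHÉS 99 (2004).
- [BCL] H. Brezis, J.-M. Coron, E. Lieb, *Harmonic maps with defects*, Comm. Math. Phys. 107 (1986).
- [CO] G. Canevari, G. Orlandi, *Topological singular set of vector-valued maps, II*, arXiv:2003.01354.
- [D] J. Danskin, *The theory of max-min, with applications*, SIAM J. Appl. Math. 14 (1966).
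- [DRY] M. Díaz-Vera, C. Román, K. Yamamoto, *Clearing-out for the pinned three-dimensional Ginzburg–Landau model*, arXiv:2611.37912.
- [DS] M. Dos Santos, *Study of a 3D Ginzburg–Landau functional with a discontinuous pinning term*, arXiv:1103.3924.
- [FL] C. Fefferman, R. de la Llave, *Relativistic stability of matter I*, Rev. Mat. Iberoamericana 2 (1986).
- [HKL] R. Hardt, D. Kinderlehrer, F.-H. Lin, *Stable defects of minimizers of constrained variational principles*, Ann. Inst. H. Poincaré Anal. Non Linéaire 5 (1988).
- [J] R. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999).
- [JS] R. Jerrard, H. M. Soner, *The Jacobian and the Ginzburg–Landau energy*, Calc. Var. 14 (2002).
- [LM] L. Lassoued, P. Mironescu, *Ginzburg–Landau type energy with discontinuous constraint*, J. Anal. Math. 77 (1999).
- [LR] F.-H. Lin, T. Rivière, *Complex Ginzburg–Landau equations in high dimensions and codimension two area minimizing currents*, J. Eur. Math. Soc. 1 (1999).
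- [OS] J. O'Hara, G. Solanes, *Möbius invariant energies and average linking with circles*, arXiv:1010.3764.
- [S1] E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998).
- [S2] E. Sandier, *Ginzburg–Landau minimizers from $\mathbb R^{n+1}$ to $\mathbb R^n$ and minimal connections*, Indiana Univ. Math. J. 50 (2001).
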